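# A short proof that essential covers of the hypercube require many hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauermann and Xu proved that an essential cover of $\{\pm1\}^n$ has at least $10^{-2}n^{2/3}/(\log n)^{2/3}$ hyperplanes. We give a short, self-contained proof of the stronger bound $n^{2/3}/(4\log n)^{1/3}$. The key is an inclusion–exclusion identity for the coefficient matrix of a cover that survives arbitrary rescaling of the columns. It removes the need to keep track of the sizes of the coefficients.

## 1. Introduction

Let $h_i=\{x\in\mathbb R^n:\langle v_i,x\rangle=\mu_i\}$, for $i\in[k]$, be hyperplanes. They form an *essential cover* of $\{\pm1\}^n$ if:

- **(E1)** every vertex of $\{\pm1\}^n$ lies on some $h_i$;
- **(E2)** for every $j\in[n]$ there is an $i$ with $v_{ij}\neq0$;
- **(E3)** for every $i\in[k]$, some vertex lies on $h_i$ and on none of the other hyperplanes.

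Logarithms are natural throughout.

**Previous results.** Linial and Radhakrishnan [LR] introduced essential covers, constructed one of size $\lceil n/2\rceil+1$, and proved $k=\Omega(\sqrt n)$. Yehuda and Yehudayoff [YY] improved the lower bound to $\Omega(n^{0.52})$, and Araujo, Balogh and Mattos [ABM] to $\Omega(n^{5/9}/(\log n)^{4/9})$. Sauermann and Xu [SX] simplified these arguments and proved

$$k\ \ge\ 10^{-2}\,\frac{n^{2/3}}{(\log n)^{2/3}}\qquad(n\ge2). \tag{1}$$

To our knowledge, (1) is the best previous bound and theirs is the simplest previous proof of it.

**Theorem.** *If $k$ hyperplanes form an essential cover of $\{\pm1\}^n$, then*

$$n\ \le\ k\sqrt{2k\log(2k)}. \tag{2}$$

*Consequently, for every $n\ge 2$,*

$$k\ \ge\ \frac{n^{2/3}}{(4\log n)^{1/3}}. \tag{3}$$

The right side of (3) is $100\,(\tfrac14\log n)^{1/3}>50$ times that of (1). So the theorem implies (1) for every $n\ge2$, and improves it by a factor of order $(\log n)^{1/3}$.

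**What is new.** Much of the work in [YY, ABM, SX] deals with coefficients of very different sizes. One would like to rescale the columns of the coefficient matrix, but doing so destroys the cover. Instead, [SX] sorts the coefficients by order of magnitude and decomposes the matrix with an iterative algorithm, analysed by an amortised weight count. An uncovered vertex is then found by Bang's lemma and biased random rounding. One class of rows is handled by Hoeffding's inequality, and another by an anti-concentration lemma.

Our observation is that covering has a consequence, Lemma 1, which does survive rescaling of the columns. We can therefore normalise the matrix and treat all remaining rows with one estimate. The magnitudes, the algorithm and its analysis, the random rounding, and both probability bounds disappear. The proof quotes no outside result. In particular, we prove the lemma of [LR] that [SX] uses without proof. Section 4 credits the ideas we borrow.

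## 2. Three lemmas

Let $V=(v_{ij})$ be a real matrix with rows $v_i$. For a set $I$ of rows, write

$$S(I)=\{j: v_{ij}\ne0\text{ for some } i\in I\}.$$

A *scaling* of $V$ is a matrix $(t_iv_{ij}d_j)$, where the $t_i$ and $d_j$ are arbitrary real numbers. A scaling of a scaling of $V$ is again a scaling of $V$, and scaling creates no new nonzero entries.

**Lemma 1.** *Suppose that every $x\in\{\pm1\}^n$ satisfies at least one of the equations $\langle v_i,x\rangle=\mu_i$, $i\in[k]$. Then every scaling $(b_{ij})$ of $V$ satisfies*

$$\sum_{I\subseteq[k]}(-1)^{|I|}\prod_{j=1}^n\Bigl(1-\sum_{i\in I}b_{ij}\Bigr)=0.$$

*Proof.* Write $b_{ij}=t_iv_{ij}d_j$. Multiplying the $i$th equation by $t_i$ preserves the hypothesis, so we may assume that all $t_i=1$. Put $\mu_I=\sum_{i\in I}\mu_i$ and $v_{Ij}=\sum_{i\in I}v_{ij}$. For every $\tau>0$ and every vertex $x$,

$$0=\prod_{i=1}^k\Bigl(1-e^{\tau(\mu_i-\langle v_i,x\rangle)}\Bigr)=\sum_{I\subseteq[k]}(-1)^{|I|}e^{\tau\mu_I}\prod_{j=1}^n e^{-\tau v_{Ij}x_j}.$$

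Multiply by $\prod_j(1+d_jx_j/\tau)$ and average over $x\in\{\pm1\}^n$. This gives

$$0=\sum_{I\subseteq[k]}(-1)^{|I|}e^{\tau\mu_I}\prod_{j=1}^n\Bigl(\cosh(\tau v_{Ij})-d_j\,\frac{\sinh(\tau v_{Ij})}{\tau}\Bigr).$$

As $\tau\to0$, we have $e^{\tau\mu_I}\to1$, and the $j$th factor tends to $1-d_jv_{Ij}=1-\sum_{i\in I}b_{ij}$. ∎

The next lemma is a form of the classical matrix scaling theorem.

**Lemma 2.** *Let $V$ be a real matrix with $k$ rows, and let $L>0$. Suppose that $|S(I)|>L|I|$ for every nonempty $I\subseteq[k]$. Then $V$ has a scaling in which every row has $\ell_1$-norm $L$ and every column has $\ell_1$-norm at most $1$.*

*Proof.* For $t\in[0,\infty)^k$, consider the scaling

$$a_{ij}(t)=\frac{t_iv_{ij}}{1+\sum_r t_r|v_{rj}|}.$$

Its columns have $\ell_1$-norm less than $1$. Let $P$ be the set of $t$ for which every row $a_i(t)$ has $\ell_1$-norm at most $L$. This set is closed and contains $0$.

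It is also bounded. Otherwise there are a nonempty $I\subseteq[k]$ and a sequence in $P$ along which $t_i\to\infty$ for $i\in I$, while the other coordinates stay bounded. Along this sequence, $\sum_{i\in I}|a_{ij}(t)|\to1$ for every $j\in S(I)$. Summing over $j\in S(I)$ gives $|S(I)|\le L|I|$, a contradiction.

So we can choose $t\in P$ maximising $\sum_it_i$. Increasing $t_i$ does not increase the norm of any row other than the $i$th. If $\|a_i(t)\|_1<L$, we could therefore increase $t_i$ slightly and stay in $P$. Hence $\|a_i(t)\|_1=L$ for all $i$. ∎

**Lemma 3** (Linial–Radhakrishnan). *In an essential cover by $k$ hyperplanes, every $v_i$ has at most $2k$ nonzero entries.*

*Proof.* Let $f(x)=\prod_{r\ne i}(\langle v_r,x\rangle-\mu_r)$, viewed as a function on $\{\pm1\}^n$. It vanishes off $h_i$ by (E1), and it is not identically zero by (E3). Using $x_j^2=1$, write $f(x)=\sum_{|T|<k}c_T\prod_{j\in T}x_j$.

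Suppose that $v_{ij}\neq0$, and let $x'$ denote $x$ with its $j$th coordinate negated. The vertices $x$ and $x'$ cannot both lie on $h_i$, so $f(x)f(x')=0$. Average this over $x$. Since the monomials are orthonormal, we get $\sum_{T\not\ni j}c_T^2-\sum_{T\ni j}c_T^2=0$, that is,

$$\sum_Tc_T^2=2\sum_{T\ni j}c_T^2 .$$

If $v_i$ has $s$ nonzero entries, summing over them gives

$$s\sum_Tc_T^2\le2\sum_T|T|\,c_T^2\le2k\sum_Tc_T^2.$$

Since $f\ne0$, it follows that $s\le2k$. ∎

## 3. Proof of the theorem

Let $V$ be the coefficient matrix of the cover. Put $L=\sqrt{2k\log(2k)}$ and suppose, contrary to (2), that $n>Lk$.

**Pass to a face.** Choose an inclusion-maximal $J\subseteq[k]$, possibly empty, with $|S(J)|\le L|J|$. Put $K=[k]\setminus J$ and $N=[n]\setminus S(J)$. By (E2) we have $|S([k])|=n>Lk$, so $K\neq\emptyset$. By maximality, every nonempty $I\subseteq K$ satisfies

$$|S(I)\cap N|=|S(I\cup J)|-|S(J)|>L|I|. \tag{4}$$

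By (E3), applied to any element of $K$, some vertex $w$ lies on no $h_i$ with $i\in J$. Fix $x_j=w_j$ for all $j\in S(J)$. The resulting face $\{\pm1\}^N$ misses every $h_i$ with $i\in J$, so by (E1) it is covered by the $h_i$ with $i\in K$. Thus Lemma 1 applies to the submatrix $V'=V[K\times N]$.

**Rescale.** By (4) and Lemma 2, $V'$ has a scaling $(a_{ij})$ whose rows $a_i$ have $\ell_1$-norm $L$ and whose columns have $\ell_1$-norm at most $1$. Negating rows preserves these properties. Choose the signs of the rows so that $y=\sum_{i\in K}a_i$ has the largest possible Euclidean norm. Then $\|y-2a_i\|_2\le\|y\|_2$, which says that $\langle a_i,y\rangle\ge\|a_i\|_2^2$. By Lemma 3 and Cauchy–Schwarz,

$$\langle a_i,y\rangle\ \ge\ \|a_i\|_2^2\ \ge\ \frac{L^2}{2k}\ =\ \log(2k).$$

Also $|y_j|\le\sum_{i\in K}|a_{ij}|\le1$. Hence $b_{ij}=a_{ij}y_j$ defines a scaling of $V'$ with

$$\sum_{i\in K}|b_{ij}|\le1\quad(j\in N),\qquad\qquad\sum_{j\in N}b_{ij}\ge\log(2k)\quad(i\in K). \tag{5}$$

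**Apply the identity.** For $I\subseteq K$, let $p_I=\prod_{j\in N}\bigl(1-\sum_{i\in I}b_{ij}\bigr)$. Since $0\le1-u\le e^{-u}$ for all real $u\le1$, the bounds (5) give

$$0\ \le\ p_I\ \le\ \exp\Bigl(-\sum_{i\in I}\sum_{j\in N}b_{ij}\Bigr)\ \le\ (2k)^{-|I|}.$$

Lemma 1 says that $\sum_{I\subseteq K}(-1)^{|I|}p_I=0$. Therefore

$$1=p_\emptyset\ \le\sum_{\emptyset\ne I\subseteq K}p_I\ \le\ \Bigl(1+\frac1{2k}\Bigr)^{k}-1\ \le\ \sqrt e-1\ <\ 1 .$$

This contradiction proves (2).

Finally, let $n\ge2$. If $k\le n$, then $\log(2k)\le2\log n$, so (2) gives $n^2\le4k^3\log n$. If $k>n$, the same inequality is trivial. This is (3). ∎

## 4. Remarks and credits

The last step is a coupon collector estimate. Suppose the $b_{ij}$ were nonnegative, and that in independent trials $j\in N$ we received coupon $i$ with probability $b_{ij}$. Then $\sum_I(-1)^{|I|}p_I$ would be the probability of collecting every coupon. This is positive once each coupon is expected $\log(2k)$ times. The estimate works equally well for signed $b_{ij}$, whereas Lemma 1 says that for a cover the sum is zero.

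The following ideas come from earlier work.

- Choosing signs to maximise a norm is Bang's idea [B]. We need only its homogeneous case. Yehuda and Yehudayoff [YY] brought it to this problem, and they also used (E3) to pass to a face.
- The exponent $2/3$ arises as in [SX], by combining $\ell_1$ bounds on columns with Lemma 3 and Cauchy–Schwarz.
- The statement of Lemma 3 is from [LR]. Another proof appears in [IKV].
- Lemma 2 belongs to the classical theory of matrix scaling [S, RS]. Scaling was used to turn information about supports into quantitative bounds in [BDWY].
- The choice of $J$ follows the Hall-type proof of Tarsi's lemma on minimal unsatisfiable formulas [AL].
- Vanishing products of binomials are used to encode hyperplane covers over finite fields in [NPT].
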